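\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tf}{\mathfrak T}
\newcommand{\Tc}{\mathcal T}
\newcommand{\rb}{\mathbf r}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Flows, syzygies, and higher connectivity]{Flows on graphs, syzygies, and the reliability\\ of higher connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
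\subjclass[2020]{13D02, 05C40, 05C21, 05E40, 90B25}
\keywords{System reliability, Betti numbers, linear quotients, arborescences, minimum cost flows.}

\begin{abstract}
We study the system in which a source must keep $r$ disjoint paths to every other vertex of a directed graph. For $r=1$, Mohammadi described the syzygies of its ideal by acyclic orientations. We use minimum cost flows to construct the minimal free resolution for every $r$, with arbitrary arc and vertex capacities. In particular, all powers of the oriented spanning tree ideal have linear quotients, and their Betti numbers do not depend on the field. For $r\geq 2$ we show that every union of minimal working subgraphs survives in the reliability formula. Finally, we allow the vertices to demand different numbers of paths, and we determine the sets of demands for which the Betti numbers are always independent of the field.
\end{abstract}

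\maketitle

\section{Introduction}

The working states of a coherent system are the monomials of an ideal, and a free resolution of this ideal gives a formula for the reliability of the system \cite{GW}. The coefficients of the formula, known as signed dominations, are alternating sums of multigraded Betti numbers; see \cite{Hus,PS} for recent accounts that include systems with several levels of performance. Mohammadi \cite{Moh} found minimal free resolutions for network systems in which each terminal needs one path from a source. Our aim is to treat terminals that need any number of disjoint paths.

Let $G=(V,E)$ be a directed graph with a source $s$. Parallel arcs are allowed. Loops and arcs entering $s$ play no role and are discarded. An arc $e$ has tail $e_-$ and head $e_+$, and paths are directed and repeat no vertex. A \emph{state} is a vector $a\in\NN^E$ of arc capacities. We identify arcs and sets of arcs with their indicator vectors, and we call the states $F\subseteq E$ \emph{binary}. Let $R=\kk[y_e:e\in E]$ for a field $\kk$.

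\subsection{Source-to-multiple-terminal (SMT) system of level $r$}
A state \emph{works} if, for each vertex $v\ne s$ separately, it can carry $r$ units of flow from $s$ to $v$. Put
\[
\Tf_r=\langle y^a:\ a\text{ works}\rangle\subseteq R .
\]
The ideal $\Tf_1$ is generated by the spanning trees oriented away from $s$. When $G$ consists of both orientations of the edges of an undirected graph, it is the ideal $\Tf_G^s$ of \cite{Moh}. By Edmonds' theorem \cite{Edm}, a digraph has $r$ arc-disjoint paths from $s$ to each vertex if and only if it has $r$ arc-disjoint oriented spanning trees. Thus $\Tf_r=(\Tf_1)^r$.

We call a minimal working state a \emph{basis}. Give the arcs positive lengths that are linearly independent over $\mathbb Q$. An arc $f$ is \emph{active} for a basis $T$ if one more unit of capacity on $f$ lowers the least cost of sending $r$ units from $s$ to $f_+$. Let $\Act(T)$ be the set of active arcs.

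\begin{Theorem}\label{intro:1}
For every $(G,s)$ and every $r\geq1$, the ideal $\Tf_r$ has linear quotients. Over every field,
\[
\beta_{k,a}(\Tf_r)=\#\{(T,B):\ T\text{ a basis},\ B\subseteq\Act(T),\ |B|=k,\ T+B=a\}.
\]
Each pair $(T,B)$ gives an explicit $k$-th syzygy, a product of boundaries of simplices, and these elements minimally generate the $k$-th syzygy module. The same holds with prescribed vertex capacities, and so for internally vertex-disjoint paths.
\end{Theorem}

The resolution is given in Theorem~\ref{thm:res}. Its case $r=1$ is \cite[Thm.~4.3]{Moh}. At that level the non-cancelling terms of the reliability formula are the working subgraphs that are acyclic \cite{SH,Moh}. At all higher levels, directed cycles cause no cancellation.

\begin{Theorem}\label{intro:2}
Let $r\geq2$, $F\subseteq E$ and $k=|F|-r(|V|-1)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\beta_{k,F}(\Tf_r)\neq0$;
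\item[(b)] $F$ is the union of a nonempty family of binary bases;
\item[(c)] $F$ works, and each arc of $F$ lies on a path in $F$ starting at $s$.
\end{itemize}
These $F$ are exactly the terms of the binary reliability formula, and the term of $F$ has sign $(-1)^k$.
\end{Theorem}

\begin{Example}\label{ex:K4}
Take both orientations of the edges of $K_4$, and let $r=2$. Nine arcs do not enter $s$. A set of them can fail without stopping the system if and only if it has at most one arc entering each vertex and at most one arc leaving $s$. There are $1,9,24,20$ such sets of sizes $0,1,2,3$. If the arcs work independently with probability $p$, the reliability is
\[
20p^6-36p^7+21p^8-4p^9 .
\]
By Theorem~\ref{intro:1}, the ideal of the binary system has Betti numbers $20,36,21,4$. By Theorem~\ref{intro:2}, all $54$ working subgraphs occur in the multigraded formula.
\end{Example}

The closest earlier result for $r\geq2$ that we know is due to Kobayashi, Mahara and Schwarcz \cite{KMS}. They prove that any two unions of $r$ disjoint oriented spanning trees are connected by exchanges of single arcs. Applied to multigraphs, this says that the \emph{first} syzygies of $\Tf_r$ are linear. Theorem~\ref{intro:1} extends it to all syzygies, and strengthens connectivity to shellability (Corollary~\ref{cor:dual}). For $r=1$, shellability and activities are known from greedoid theory \cite{BKL}. Powers of the unoriented spanning tree ideal have linear quotients because they are polymatroidal \cite{CH}, but $\Tf_1$ is not polymatroidal even for a triangle.

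Our ordering of the bases is suggested by a theorem of Suurballe and Tarjan \cite{ST} for $r=2$, and of Bil\`o et al.\ \cite{BDG} for all $r$: one basis contains a cheapest flow to every vertex. That basis comes first in our order.

\subsection{Source-to-terminal (ST) system and unequal demands}
Given demands $\rb=(r_v)_{v\neq s}$, let $\Tf_\rb$ be generated by the states that can carry $r_v$ units to $v$, for each $v$ separately. The ST system of level $r$ has demand $r$ at one vertex and demand $0$ elsewhere. The next theorem gives the exact range of independence of the field.

\begin{Theorem}\label{intro:3}
Let $D\subseteq\NN$ be nonempty. The multigraded Betti numbers of $\Tf_\rb$ are independent of $\kk$ for all $(G,s)$ and all $\rb$ with values in $D$ if and only if $|D|=1$ or $D=\{0,1\}$. For every other $D$, the reduced homology of any finite simplicial complex occurs, up to reindexing, in one squarefree degree of $\Tor(\Tf_\rb,\kk)$. This already happens for ST systems on acyclic digraphs, at each level $r\geq2$.
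\end{Theorem}

Grinberg, Katth\"an and Lewis \cite{GKL} proved that the complexes governing the ST system of level one are contractible or homotopy spheres. By Theorem~\ref{intro:3}, their analogues for two disjoint paths can have arbitrary torsion.

\section{Cheapest flows and divisors on graphs}\label{sec:flows}

In this section $H$ is a finite loopless digraph in which no arc enters $s$. Every arc has capacity one and an arbitrary length $\ell_e>0$. For a set $x$ of arcs, let $\ell(x)$ be its total length and let $\partial x=\sum_{e\in x}(e_+-e_-)$ be its divisor. Let $b$ be an effective divisor of degree $r$, that is, a formal sum of $r$ vertices. A \emph{$b$-flow} is a set $x$ with $\partial x=b-rs$. We put
\[
\mu_H(b)=\min\{\ell(x):\ x\text{ is a $b$-flow}\}\in[0,\infty]
\]
and call the minimizers \emph{optimal}. Equalities and inequalities between functions $\mu_H$ refer to all effective divisors of degree $r$.

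A \emph{flow to} $v\ne s$ is an $rv$-flow. An optimal flow to $v$ contains no cycle, so it is a union of $r$ arc-disjoint paths from $s$ to $v$. It has no arc leaving $v$, and we call its $r$ arcs entering $v$ an \emph{optimal entry set} at $v$.

The residual digraph $H_x$ is obtained by reversing the arcs of $x$ and negating their lengths. If $x$ is a $b$-flow and $C$ is a directed cycle of $H_x$, then $x\sd C$ is a $b$-flow of length $\ell(x)+\ell(C)$. Hence $H_x$ has no negative cycle when $x$ is optimal. For a second flow $x'$, let $Z(x,x')$ be the subgraph of $H_x$ formed by the arcs of $x\sd x'$. Its divisor is $\partial x'-\partial x$. A cycle $C$ of $Z(x,x')$ appears reversed in $H_{x'}$. Therefore
\begin{equation}\label{eq:cycle}
\text{if $x,x'$ are optimal, then $\ell(C)=0$ and $x\sd C$ is optimal.}
\end{equation}
Here $x$ and $x'$ may have different divisors.

Part (i) of the next lemma is a weighted form of an argument of Lov\'asz \cite{Lov}. It reflects the $M$-convexity of flow costs \cite{Mur}; compare also \cite{BDG}. Part (ii) will let us change a basis at several vertices at once.

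\begin{Lemma}\label{lem:delete}
Let $J$ be an optimal entry set at $v$, and let $H'$ be obtained from $H$ by deleting the arcs that enter $v$ and are not in $J$. Then
\begin{itemize}
\item[(i)] $\mu_{H'}=\mu_H$;
\item[(ii)] every optimal entry set of $H$ at a vertex $w\neq v$ is one of $H'$.
\end{itemize}
\end{Lemma}

\begin{proof}
Fix an optimal flow $x'$ to $v$ with entry set $J$. If a flow $x$ uses a deleted arc, then $Z=Z(x,x')$ has an arc leaving $v$. In each part we choose $x$ so that this cannot happen.

(i) Suppose $\mu_H(b)<\infty$, and choose an optimal $b$-flow $x$ with $|x\sd x'|$ minimal. By \eqref{eq:cycle}, $Z$ is acyclic. Since $\partial Z=rv-b$, only $v$ can have more entering than leaving arcs in $Z$. An arc leaving $v$ would extend to a path ending at a sink other than $v$, which is impossible.

(ii) Among the optimal flows to $w$ with the given entry set, choose $x$ with $|x\sd x'|$ minimal. By \eqref{eq:cycle}, every cycle of $Z$ passes through $w$. Since $\partial Z=rv-rw$, a trail in $Z$ that starts at $v$ or $w$ and cannot be continued ends at $v$.

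Suppose that an arc of $Z$ leaves $v$. Then $v$ lies on a cycle, so $Z$ contains a path $Q$ from $v$ to $w$. As $x$ has no arc leaving $w$, the last arc of $Q$ is an arc of $x'$ entering $w$. So $x'$ also has an arc $g$ leaving $w$, and $g\in Z$. Extend $g$ to a trail ending at $v$ and return along $Q$. This shows that $g$ lies on a cycle $C$ of $Z$. By \eqref{eq:cycle}, $x\sd C$ is an optimal flow to $w$ with an arc leaving $w$, a contradiction.
\end{proof}

Let $f$ be a new arc from $u$ to $v\neq s$, where $\mu_H(rv)<\infty$. Its \emph{threshold} is
\[
\tau_H(f)=\mu_H(rv)-\mu_H((r-1)v+u)\in[-\infty,\infty).
\]
The flows to $v$ in $H+f$ that contain $f$ are the sets $x\cup\{f\}$, where $x$ is an $((r-1)v+u)$-flow in $H$. Thus adding $f$ lowers the cost of $rv$ if and only if $\ell_f<\tau_H(f)$.

\begin{Lemma}\label{lem:insert}
Adding to $H$ any number of new arcs $f$ with $\mu_H(rf_+)<\infty$ and $\ell_f\geq\tau_H(f)$ does not change $\mu_H$.
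\end{Lemma}

\begin{proof}
If one such arc $f$ is added, some optimal flow to $f_+$ avoids it. Lemma~\ref{lem:delete}(i) then gives $\mu_{H+f}=\mu_H$. Thresholds depend only on the function $\mu_H$, so they are unchanged, and we may continue with the next arc.
\end{proof}

\section{Spanning tree ideals of level $r$}\label{sec:ideals}

\subsection{Networks and bases}\label{sec:net}
To include vertex capacities, we work in a slightly larger setting. A \emph{network} is a loopless digraph with a source $s$, entered by no arc, whose other vertices are divided into $n\geq1$ \emph{terminals} and any number of \emph{relays}. Now $E$ denotes the set of arcs entering terminals. Arcs entering relays have fixed integer capacities and carry no variables. A state $a\in\NN^E$ works if it can carry $r$ units to each terminal, and $\Tf_r$ is defined as before. We assume $\Tf_r\neq0$.

The SMT system has no relays. To impose a capacity $c_v$ on the flow passing through $v$, add a relay $v'$ and an arc $v\to v'$ of capacity $c_v$, and let the arcs that left $v$ leave $v'$ instead.

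Fix positive lengths on all arcs, linearly independent over $\mathbb Q$. Let $H(a)$ be obtained by replacing each arc with as many parallel copies as its capacity in the state $a$. We write $\mu_a$ and $\tau_a$ for $\mu_{H(a)}$ and $\tau_{H(a)}$. The length of a flow determines how many copies of each arc it uses.

By Lemma~\ref{lem:delete}(i), the bases are the working states in which the total capacity entering each terminal is exactly $r$. So $\Tf_r$ is generated in degree $d=rn$. We order the bases by increasing value of
\[
\Phi(T)=\sum_{v\text{ terminal}}\mu_T(rv),
\]
break ties arbitrarily, and denote this total order by $\prec$.

\subsection{Active arcs}
An arc $f\in E$ with head $v$ is active for a basis $T$ if $\mu_{T+f}(rv)<\mu_T(rv)$, or equivalently if $\ell_f<\tau_T(f)$. In that case an optimal flow to $v$ in $H(T+f)$ uses all copies of $f$ and omits exactly one of the $r+1$ arcs entering $v$. The omitted arc is a copy of a uniquely determined arc $\pi_T(f)\neq f$, which we call the \emph{pivot} of $f$.

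\begin{Proposition}\label{prop:lq}
For every basis $T$ we have
\[
\langle y^{T'}:T'\prec T\rangle:y^T=\langle y_f:f\in\Act(T)\rangle .
\]
\end{Proposition}

\begin{proof}
Let $f$ be active and put $T'=T+f-\pi_T(f)$. By Lemma~\ref{lem:delete}(i), $\mu_{T'}=\mu_{T+f}\leq\mu_T$, with strict inequality at $rf_+$. So $T'$ is a basis preceding $T$, and $y_f$ lies in the colon ideal.

Conversely, let $T'\prec T$, and suppose that no arc $f$ with $T'_f>T_f$ is active for $T$. Let $a$ be the coordinatewise maximum of $T$ and $T'$. Lemma~\ref{lem:insert} gives $\mu_T=\mu_a\leq\mu_{T'}$. Since $\Phi(T')\leq\Phi(T)$, we get $\mu_T(rv)=\mu_{T'}(rv)$ for every terminal $v$. Hence the optimal flows to $v$ in the two states use every arc equally often. They use all the capacity entering $v$, so $T=T'$, a contradiction.
\end{proof}

To write down the syzygies we need to perform several exchanges simultaneously.

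\begin{Proposition}\label{prop:simul}
Let $T$ be a basis.
\begin{itemize}
\item[(i)] No pivot $\pi_T(f)$ is active for $T$.
\item[(ii)] If $f_1,\dots,f_m\in\Act(T)$ have distinct pivots and $m\geq1$, then $T'=T+\sum_i(f_i-\pi_T(f_i))$ is a basis and $T'\prec T$.
\end{itemize}
\end{Proposition}

\begin{proof}
The idea is to lengthen the active arcs until every improvement becomes a tie. Form $H$ from $H(T)$ by adding, for each active $f$, a new copy $\tilde f$ of length $\tau_T(f)>\ell_f$. By Lemma~\ref{lem:insert}, $\mu_H=\mu_T$.

Fix a terminal $v$ and an optimal flow $x$ to $v$ in $H(T)$. Let $f$ be an active arc entering $v$. The optimal flows to $v$ in $H(T)+\tilde f$ that contain $\tilde f$ are the optimal flows to $v$ in $H(T+f)$, with one arc lengthened. Each of them is optimal in $H$ and omits a copy of $\pi_T(f)$. Choose one, say $x_f$. The graph $Z(x,x_f)$ has divisor zero, so it has a cycle $C_f$ through $\tilde f$. This cycle leaves $v$ along a reversed copy of $\pi_T(f)$, and it has length zero by \eqref{eq:cycle}.

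We claim that if $C_f$ and $C_{f'}$ share a vertex $z\neq v$, then $\pi_T(f)=\pi_T(f')$. Follow $C_f$ from $v$ to $z$ and then $C_{f'}$ from $z$ to $v$. This is a closed walk in $H_x$, and the two remaining pieces form another. Their lengths are nonnegative and have sum zero. Hence the first walk contains a cycle $C$ of length zero that leaves $v$ along a reversed copy of $\pi_T(f)$ and returns along $\tilde f'$. It has no other new arc. So $x\sd C$ is an optimal flow in $H(T)+\tilde f'$ that contains $\tilde f'$ and omits a copy of $\pi_T(f)$. This proves the claim.

If $f'=\pi_T(f)$ were active, then $C_f$ and $C_{f'}$ would share the tail of $f'$. The claim would give $\pi_T(f')=f'$, which is impossible. This proves (i).

For (ii), the claim shows that the cycles $C_{f_i}$ with $(f_i)_+=v$ meet only at $v$. Changing $x$ along all of them gives an optimal flow to $v$ in $H$. Its entry set $J_v$ consists of copies of the arcs of $T'$ entering $v$, with the correct multiplicities. Now delete the arcs entering $v$ that are not in $J_v$, for one terminal after another. By Lemma~\ref{lem:delete}, each step preserves $\mu$ and the optimality of the remaining sets $J_w$. The final graph is $H(T')$ with $m$ arcs lengthened, and its cost function is $\mu_T$. Restoring the lengths gives $\mu_{T'}\leq\mu_T$, with strict inequality at $r(f_1)_+$. So $T'$ is a basis and $\Phi(T')<\Phi(T)$.
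\end{proof}

\section{Minimal free resolutions of system ideals}

\subsection{The SMT ideal $\Tf_r$}
We keep the setting of \S\ref{sec:net}. A \emph{bundle} is a nonempty set of arcs of $E$ with a common head.

\begin{Definition}\label{def:tree}
An \emph{oriented $(r,k)$-spanning tree} is a list $\Tc=(A_1,\dots,A_d)$ of bundles, $r$ at each terminal, such that
\begin{itemize}
\item $\sum_i(|A_i|-1)=k$;
\item the bundles with more than one arc are pairwise disjoint;
\item every selection $e_1+\dots+e_d$ with $e_i\in A_i$ works.
\end{itemize}
Its \emph{degree} is $A_1+\dots+A_d\in\NN^E$. Let $W(\Tc)$ be the union of its bundles with more than one arc. For $e\in W(\Tc)$, removing $e$ from the bundle of this kind that contains it gives an oriented $(r,k-1)$-spanning tree $\Tc^e$.
\end{Definition}

Suppose that there are no relays. By Menger's theorem, the last condition says that for every nonempty $X\subseteq V\setminus\{s\}$, at least $r$ bundles consist entirely of arcs entering $X$. For $r=1$ this means that the union of the bundles is acyclic, and we recover the oriented $k$-spanning trees of \cite[Def.~4.2]{Moh}.

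Order $E$, and let $\Lambda$ be the exterior algebra on symbols $\epsilon_e$, $e\in E$. Write $\epsilon_A$ for the ordered product over $A$ and $\iota_e$ for contraction with $\epsilon_e$. Let $\kappa=\sum_e y_e\iota_e$ be the Koszul differential of $R\otimes\Lambda$, and put
\[
Z_k=\{z\in(\Tf_r)_d\otimes\Lambda^k:\ \kappa z=0\},\qquad
\psi(\Tc)=\kappa(\epsilon_{A_1})\cdots\kappa(\epsilon_{A_d}).
\]
The element $\psi(\Tc)$ is a product of cycles. It has one nonzero term for each selection, and different selections give different monomials of $(\Tf_r)_d$. So $\psi(\Tc)$ is a nonzero element of $Z_k$.

Let $T$ be a basis and $B\subseteq\Act(T)$. List the arcs of $T$, with multiplicities, as bundles of size one. For each $e\in\pi_T(B)$, enlarge one copy of $\{e\}$ to $\{e\}\cup\{f\in B:\pi_T(f)=e\}$. By Proposition~\ref{prop:simul}, the result is an oriented $(r,|B|)$-spanning tree $\Tc(T,B)$ of degree $T+B$.

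\begin{Theorem}\label{thm:res}
The minimal free resolution of $\Tf_r$ has modules $R\otimes Z_k$. The elements $\psi(\Tc(T,B))$, where $T$ is a basis, $B\subseteq\Act(T)$ and $|B|=k$, form a basis of $Z_k$. For every oriented $(r,k)$-spanning tree $\Tc$ with $k\geq 1$, the differential is
\begin{equation}\label{eq:diff}
1\otimes\psi(\Tc)\longmapsto\sum_{e\in W(\Tc)}(-1)^{c(\Tc,e)}\,y_e\otimes\psi(\Tc^e),
\end{equation}
where $c(\Tc,e)=j+\sum_{h<i}(|A_h|-1)$ if $e$ is the $j$-th arc of a bundle $A_i$ with $|A_i|>1$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:lq}, $\Tf_r$ has linear quotients. Iterated mapping cones then give a minimal free resolution with one generator of homological degree $|B|$ and multidegree $T+B$ for each pair $(T,B)$ \cite[Lem.~1.5]{HT}. In particular the resolution is linear. Thus the $k$-th homology of $(\Tf_r\otimes\Lambda,\kappa)$ lies in degree $d+k$, where there are no boundaries, and $\Tor_k(\Tf_r,\kk)=Z_k$.

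By Proposition~\ref{prop:simul}(ii),
\begin{equation}\label{eq:tri}
\psi(\Tc(T,B))=\pm y^T\epsilon_B+(\text{terms }\pm y^{T'}\epsilon_{B'}\text{ with }T'\prec T).
\end{equation}
So these elements are linearly independent. Their number is $\dim Z_k$, and they form a basis.

The differential comes from the usual description of a linear strand \cite[Ch.~7]{Eis}, which we recall. The complex $R\otimes\Tf_r\otimes\Lambda$ with differential $\sum_e(y_e\otimes1-1\otimes y_e)\iota_e$ is a free resolution of $\Tf_r$. Since $\iota_e\kappa=-\kappa\iota_e$, it has the subcomplex $R\otimes Z_\bullet$ with differential $\sum_e y_e\otimes\iota_e$. The inclusion is a quasi-isomorphism modulo the maximal ideal of $R$, hence a quasi-isomorphism by the graded Nakayama lemma. Finally, if $e$ is the $j$-th arc of $A$, then $\iota_e\kappa(\epsilon_A)=(-1)^j\kappa(\epsilon_{A\setminus e})$, which is zero when $|A|=1$. The Leibniz rule gives \eqref{eq:diff}.
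\end{proof}

This proves Theorem~\ref{intro:1}. A term $\psi(\Tc^e)$ in \eqref{eq:diff} need not belong to the chosen basis. It is expanded in that basis, with integer coefficients, by subtracting leading terms according to \eqref{eq:tri}. The degrees of the syzygies can be described without lengths.

\begin{Corollary}\label{cor:deg}
For $a\in\NN^E$, we have $\beta_{k,a}(\Tf_r)\neq0$ if and only if $a$ is the degree of an oriented $(r,k)$-spanning tree.
\end{Corollary}

\begin{Remark}\label{rem:ext}
(i) Suppose that the capacities are bounded by $c\in\NN^E$. The generators of multidegree at most $c$ span the minimal free resolution of $\langle y^T:T\leq c\rangle$. The binary system is the case $c=E$.

(ii) One may also give each terminal a budget $L_v$, and call $a$ working if $\mu_a(rv)<L_v$ for all $v$. Section~\ref{sec:ideals} and Theorem~\ref{thm:res} hold with the same proofs, since $a'$ still works whenever $a$ works and $\mu_{a'}\leq\mu_a$.

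(iii) Ideals with linear quotients have minimal resolutions supported on CW complexes \cite[\S4]{BW}, so this is true of $\Tf_r$. We do not know whether the complex can be chosen polyhedral for $r\geq2$.
\end{Remark}

\subsection{Non-cancelling terms}
We prove Theorem~\ref{intro:2} for all networks. Thus $k=|F|-rn$, and the paths in (c) are taken in $H(F)$.

\begin{proof}[Proof of Theorem~\ref{intro:2}]
The Taylor resolution shows that (a) implies (b). In a basis, each arc lies on a path of the optimal flow to its head, so (b) implies (c).

Assume (c). Call $F'\subseteq F$ \emph{faithful} if it works and, for all vertices $w,z$, a path from $s$ to $z$ avoiding $w$ exists in $H(F')$ whenever one exists in $H(F)$. A subset of $F$ that contains a faithful set is faithful.

\smallskip
\noindent\emph{Claim. Let $F'$ be faithful and let $f\in F'$ have head $v$. One can delete all but $r$ of the arcs entering $v$, keeping $f$, so that the result is faithful.}
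\smallskip

Let $Y$ be the set of vertices that are avoided by some path from $s$ to $v$ in $H(F')$. Give each vertex of $Y$ capacity $r-1\geq1$. Every set of arcs and vertices of $Y$ that separates $s$ from $v$ has capacity at least $r$. Indeed, if it contains only arcs, this holds because $F'$ works. Otherwise it contains a vertex of $Y$ and at least one more element.

By (c) and faithfulness, $H(F')$ has a path from $s$ with last arc $f$. Starting with this path, augment $r-1$ times within the given capacities. Augmenting paths stop at $v$, so they never cancel $f$ or add an arc leaving $v$. We obtain arc-disjoint paths $P_1,\dots,P_r$ from $s$ to $v$, one ending with $f$, such that no vertex of $Y$ lies on all of them. Keep their last arcs and delete the other arcs entering $v$.

The new state works by Menger's theorem: a set of vertices that contains $v$ and not $s$ is entered by every $P_i$, and a set not containing $v$ has lost no entering arc. Next, let $Q$ be a path from $s$ to $z$ in $H(F')$ that avoids $w$. If $Q$ avoids $v$, it survives. Otherwise $w\in Y$, so some $P_i$ avoids $w$. Following $P_i$ to $v$ and then $Q$ to $z$ gives a walk that survives and avoids $w$. This proves the claim.

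Applying the claim at each terminal shows that $F$ contains a faithful basis. Let $T$ be the last one with respect to $\prec$. For $f\in F\setminus T$, the claim applied to $T+f$ gives a faithful basis $T+f-e\neq T$. It precedes $T$, so $f$ is active by Proposition~\ref{prop:lq}. Thus the pair $(T,F\setminus T)$ contributes to $\beta_{k,F}$, and (a) holds. Since the resolution is linear, the coefficient of $F$ in the reliability formula is $(-1)^k\beta_{k,F}$.
\end{proof}

\subsection{ST ideals and unequal demands}
In this subsection there are no relays, and every arc carries a variable. We use Hochster's formula in the form \cite[Thm.~1.34]{MS}:
\begin{equation}\label{eq:hoch}
\beta_{k,E}(\Tf_\rb)=\dim\widetilde H_{k-1}(\{\sigma\subseteq E:\ E\setminus\sigma\text{ works}\};\kk).
\end{equation}

We begin with demands $0$ and $1$. Here the Euler characteristics are classical \cite{Sat}, the Betti numbers for one terminal follow from \cite{GKL}, and related resolutions for undirected graphs appear in \cite{NPS,Swa}. We include a short proof of what we need.

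\begin{Proposition}\label{prop:01}
If $\rb$ has values in $\{0,1\}$, then the bounded faces of
\[
Q=\Big\{x\in\mathbb R_{\geq0}^E:\ \sum_e x_e(e_+-e_-)=\sum_{v\neq s} r_v(v-s)\Big\}
\]
support the minimal free resolution of $\Tf_\rb$ over every field.
\end{Proposition}

\begin{proof}
Label each bounded face by the support of its relative interior points, which is the union of the supports of its vertices. Distinct faces have distinct labels. The face $Q_F$ of points supported in $F\subseteq E$ is nonempty if and only if $F$ works. So the vertex labels generate $\Tf_\rb$. The bounded faces with labels contained in $F$ form the bounded complex of the pointed polyhedron $Q_F$, which is contractible or empty. The result follows from \cite[Prop.~4.5]{MS}.
\end{proof}

Now let $G$ be acyclic, with unique source $s$ and unique sink $t\neq s$, and let $g=|E|-|V|+1$. Let $\Ch(G)$ be the simplicial complex whose facets are the arc sets of the paths from $s$ to $t$.

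\begin{Theorem}\label{thm:ST}
If $r_t=2$ and all other demands are zero, then
\[
\beta_{k,E}(\Tf_\rb)=\dim\widetilde H_{g-k-1}(\Ch(G);\kk).
\]
\end{Theorem}

\begin{proof}
In degree $E$, the Koszul complex of $\Tf_\rb$ has a basis element of homological degree $|E|-|F|$ for each working $F\subseteq E$, and its differential adds one arc. The working sets that enter every vertex other than $s$ span a subcomplex. We first show that the quotient is exact. Order the vertices so that all arcs point forward, and filter the quotient by the first vertex $v\neq s$ that $F$ does not enter. Then $v\neq t$, so we can fix an arc leaving $v$. Adding or removing this arc changes neither $v$ nor the paths from $s$ to $t$. Each graded piece is therefore the cone of an isomorphism, and is exact.

The sets $F$ entering every $v\neq s$ are the faces of a $g$-dimensional product of simplices $\Pi$, with one factor for each $v\neq s$. Those that do not work form a subcomplex $N$. The subcomplex above is the relative cochain complex of $(\Pi,N)$, and $|E|-|F|=g-\dim F$. Hence $\beta_{k,E}=\dim\widetilde H^{g-k-1}(N;\kk)$.

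For nonempty $B\subseteq E$, let $N_B$ be the subcomplex of faces in which every path from $s$ to $t$ contains $B$. Every face contains such a path, found by walking backwards from $t$. So $N_B$ is empty unless $B\in\Ch(G)$, and $N=\bigcup_eN_{\{e\}}$ by Menger's theorem. By the nerve theorem, it remains to show that $N_B$ is contractible when $B$ lies on a path $h_1,\dots,h_m$ from $s$ to $t$.

Let $N^j$ consist of the faces of $N_B$ in which $h_i$ is the only arc entering $(h_i)_+$, for all $i\leq j$. We claim that $F\in N^{j-1}$ implies $F\cup\{h_j\}\in N^{j-1}$. A path from $s$ to $t$ in $F\cup\{h_j\}$ that uses $h_j$ consists of $h_1,\dots,h_j$ followed by a path $P\subseteq F$. Extend $P$ backwards to $s$ within $F$. The extension contains $B$, and since $G$ is acyclic, the arcs $h_i\in B$ with $i>j$ lie on $P$. This proves the claim. Moving linearly towards the vertex $h_j$ in its factor of $\Pi$ is thus a deformation retraction of $N^{j-1}$ onto $N^j$. Since $N^0=N_B$ and $N^m$ is a nonempty closed face of $\Pi$, we are done.
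\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:3}]
The cases $|D|=1$ and $D=\{0,1\}$ follow from Theorem~\ref{intro:1} and Proposition~\ref{prop:01}. Any other $D$ contains numbers $q<r$ with $r\geq2$. Let $\Delta$ be a finite simplicial complex with at least one vertex.

\smallskip
\emph{Case 1: $q=0$.} Take vertices $s,t$, and two vertices $\sigma^-,\sigma^+$ for each nonempty face $\sigma$. Take arcs $e_\sigma:\sigma^-\to\sigma^+$, $s\to\sigma^-$ and $\sigma^+\to t$, and an arc $\sigma^+\to\rho^-$ whenever $\sigma\subsetneq\rho$. For every arc $h$ not of the first kind, some $e_\sigma$ lies on all paths from $s$ to $t$ through $h$. We can delete these vertices $h$ from $\Ch(G)$ one at a time, each having a cone as its link. What remains is the barycentric subdivision of $\Delta$. So $\Ch(G)\simeq\Delta$, and Theorem~\ref{thm:ST} settles $r=2$.

For larger $r$, move the demand to a new vertex $t'$ with two arcs from $t$ and $r-2$ arcs from $s$. All new arcs are needed, so the complex in \eqref{eq:hoch} is unchanged. These examples are ST systems on acyclic digraphs.

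\smallskip
\emph{Case 2: $q\geq1$.} The barycentric subdivision of $\Delta$ is the independence complex of a graph $\Gamma$. Take vertices $s,z$, vertices $u_i,v_i,t_i$ for $i\in V(\Gamma)$, and a vertex $t_{ij}$ for each edge $ij$ of $\Gamma$ with $i<j$. The demands and arcs are as follows.
\[
\begin{array}{c|c|l}
\text{vertex}&\text{demand}&\text{entering arcs}\\ \hline
z&q&q\text{ from }s\\
u_i&q&1\text{ from }s,\quad q-1\text{ from }v_i\\
v_i&q&q\text{ from }z,\quad\text{one arc $e_i$ from }u_i\\
t_i&r&q\text{ from }v_i,\quad 1\text{ from }u_i,\quad r-q-1\text{ from }s\\
t_{ij}&r&q\text{ from }v_i,\quad 1\text{ from }v_j,\quad r-q-1\text{ from }s
\end{array}
\]
Each vertex other than $s$ and the $v_i$ has indegree equal to its demand, and exactly $r$ arcs enter $\{u_i,v_i,t_i\}$. So a working set contains every arc except possibly some of the $e_i$. Only $r-1$ arcs other than $e_i,e_j$ enter $\{z,v_i,v_j,t_{ij}\}$, so it contains $e_i$ or $e_j$ for each edge $ij$.

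These conditions are also sufficient. The demands of $z,u_i,v_i,t_i$ can be met without the arcs $e_i$. The vertex $t_{ij}$ receives $r-q-1$ units directly, $q$ units through $z$, and one unit through $e_i$ or $e_j$. Hence the complex in \eqref{eq:hoch} is the independence complex of $\Gamma$.

\smallskip
In both cases, a triangulation $\Delta$ of the real projective plane gives Betti numbers that depend on $\kk$.
\end{proof}

\begin{Remark}
For $r=1$, identifying the variables of opposite arcs gives the resolution for the undirected system \cite[Rem.~4.4]{Moh}. For higher connectivity the orientation is essential. Let $\Gamma$ have no isolated vertices, and join each of its vertices to a new vertex $s$ by a path of length two. A spanning subgraph is $2$-edge-connected if and only if it contains all new edges and an edge cover of $\Gamma$. The edge sets that do not cover $\Gamma$ form a union of simplices, one for each vertex. Its nerve is the Alexander dual of the independence complex of $\Gamma$. By Hochster's formula, the Betti numbers for undirected $2$-edge-connectivity can therefore depend on the field.
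\end{Remark}

\subsection{Reliability and the dual system}
We return to the SMT system of level $r$ on a network, and assume that the binary state $E$ works. Let $\mathcal C_r$ be the cut ideal, generated by the monomials $y^\sigma$ such that $E\setminus\sigma$ does not work. It is the Alexander dual of the ideal generated by the binary bases.

\begin{Corollary}\label{cor:dual}
{\rm(i)} If the arcs work independently with probabilities $p_e$, the reliability of the system is
\[
\sum_{T}\ \prod_{e\in T}p_e\prod_{f\in\Act(T)\setminus T}(1-p_f),
\]
where $T$ runs over the binary bases.

{\rm(ii)} The complex of arc sets whose failure leaves the system working is pure and shellable. Hence $R/\mathcal C_r$ is Cohen--Macaulay over every field.

{\rm(iii)} Let $r\geq2$, and let $m$ be the number of arcs of $E$ that lie on a path of $H(E)$ starting at $s$. The projective dimension of the ideal of binary bases and the regularity of $R/\mathcal C_r$ both equal $m-rn$.
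\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:res} and Remark~\ref{rem:ext}(i), the reliability is $\sum(-1)^{|B|}p^{T+B}$, summed over binary bases $T$ and subsets $B\subseteq\Act(T)\setminus T$. This gives (i).

If $T'\prec T$ are binary bases, Proposition~\ref{prop:lq} gives an arc $f\in T'\setminus T$ that is active for $T$. Then $T+f-\pi_T(f)$ is a binary basis preceding $T$. So $\prec$ is a shelling order on the complements of the binary bases, which proves (ii).

The $m$ arcs in (iii) form the largest set satisfying Theorem~\ref{intro:2}(c), and this gives the projective dimension. The regularity follows by Alexander duality \cite[Thm.~5.59]{MS}.
\end{proof}

\end{document}
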